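\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ricc}{\operatorname{Ric}}
\newcommand{\hess}{\operatorname{Hess}}
\newcommand{\Rm}{\operatorname{Rm}}

\newtheorem{theorem}{\textbf{Theorem}}[section]
\newtheorem{lemma}[theorem]{\textbf{Lemma}}
\newtheorem{proposition}[theorem]{\textbf{Proposition}}
\newtheorem{cor}[theorem]{\textbf{Corollary}}
\newtheorem{defi}[theorem]{\textbf{Definition}}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\textbf{Remark}}
\numberwithin{equation}{section}

\title[Non-rigid Schouten solitons]{On the existence of non-rigid gradient Schouten solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C25; 53C20, 53E20}

\begin{document}

\begin{abstract}
We answer in the negative the question whether every complete gradient Schouten soliton is rigid. We construct non-rigid shrinking solitons in every even dimension $m\geq4$, infinitely many of them in each dimension $5\leq m\leq 9$, and non-rigid expanding solitons in every dimension $m\geq3$. In particular, the three-dimensional classification of Catino and Mazzieri \cite{CM} extends neither to dimension four nor to the expanding case. The shrinking examples are found by a shooting argument.
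\end{abstract}

\maketitle

\section{Introduction and main results}

Self-similar solutions of the Ricci--Bourguignon flows $\partial_tg=-2(\ricc-\rho Sg)$ were studied by Catino and Mazzieri \cite{CM} under the name of \emph{$\rho$-Einstein solitons}. Together with gradient Ricci solitons, Yamabe solitons and quasi-Einstein manifolds, they belong to the class of \emph{gradient Einstein-type manifolds} of Catino, Mastrolia, Monticelli and Rigoli \cite{CMMR}. In dimension $m$ the value $\rho=\frac1{2(m-1)}$ is special: the flow is then driven by the Schouten tensor, and its solitons obey an additional constraint.

Throughout the paper $(M,g)$ is a connected Riemannian manifold of dimension $m\geq3$, with Ricci tensor $\ricc$ and scalar curvature $S$.

\begin{defi}
$(M,g,f)$ is a \emph{gradient Schouten soliton} if $f\in C^\infty(M)$ and, for some $\lambda\in\R$,
\begin{equation}\label{eq:sol}
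\ricc+\hess(f)=\Big(\frac{S}{2(m-1)}+\lambda\Big)g .
\end{equation}
It is \emph{shrinking}, \emph{steady} or \emph{expanding} according as $\lambda>0$, $\lambda=0$ or $\lambda<0$. Following Petersen and Wylie \cite{PW}, it is \emph{rigid} if it is a quotient of the product of an Einstein manifold with a Gaussian soliton $\R^k$, $k\geq0$.
\end{defi}

Rigid solitons have constant scalar curvature. The constraint mentioned above is $\ricc(\nabla f,\cdot)=0$, and it is the source of several rigidity theorems. We recall the following.
\begin{enumerate}
\item Compact Schouten solitons are Einstein, and complete steady ones are Ricci-flat \cite{CM}.
\item Complete three-dimensional shrinking Schouten solitons are rigid \cite{CM}.
\item Complete Schouten solitons are rigid if they are Bach-flat, or if their Ricci tensor has at most two distinct eigenvalues at each point (Borges \cite{Bor1}).
\item Complete Schouten solitons have bounded scalar curvature, namely $0\leq\lambda S\leq2(m-1)\lambda^2$ (Borges \cite{Bor2}).
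\end{enumerate}
These results leave open the basic problem of the theory:
\[
\text{\emph{is every complete gradient Schouten soliton rigid?}}
\]
To our knowledge, all complete examples known so far are rigid. Further evidence for a positive answer comes from the case of constant $S$, in which \eqref{eq:sol} is the Ricci soliton equation and the shrinking problem is Cao's conjecture. That conjecture holds in dimension four (Cheng and Zhou \cite{CZ}), in dimension five (Hor\'acio \cite{Hor}), and whenever the minimum set of $f$ is totally geodesic (Li, Li, Ou, Qu, Wu and Zhou \cite{LLOQWZ}).

We show that the answer is negative, starting from the lowest dimensions not excluded by the results above. The term \emph{asymptotically conical} is defined in Section \ref{sec:def}; it includes quadratic decay of the curvature.

\begin{theorem}\label{th:bundle}
Let $F$ be a compact K\"ahler--Einstein manifold of positive scalar curvature, and let $M\to F$ be a complex line bundle with first Chern class $-\sigma c_1(F)$, where $0<\sigma<1$. Then $M$ carries a complete, asymptotically conical, non-rigid gradient shrinking Schouten soliton with positive scalar curvature.
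\end{theorem}

This applies to $\mathcal O(-k)\to\mathbb{CP}^\ell$ for $1\leq k\leq\ell$, and gives the following.

\begin{cor}\label{cor:even}
Complete non-rigid gradient shrinking Schouten solitons exist in every even dimension $m\geq4$. In dimension four there is one on the blow-up of $\mathbb C^2$ at a point.
\end{cor}

In low dimensions rigidity also fails on the very manifolds which carry the rigid models.

\begin{theorem}\label{th:product}
Let $p,q\geq2$ with $p+q\leq8$, and let $F^q$ be a closed Einstein manifold of positive scalar curvature. Then $\R^{p+1}\times F$ carries infinitely many pairwise non-homothetic complete, asymptotically conical, non-rigid gradient shrinking Schouten solitons with positive scalar curvature.
\end{theorem}

The expanding case is easier, and here dimension three is no exception.

\begin{theorem}\label{th:exp}
Let $p,q\geq1$, and let $(F^q,g_F)$ be a closed manifold with $\ricc_F=\gamma g_F$ for a constant $\gamma\geq0$. For every $\lambda<0$ and $b_0>0$ there is a complete non-rigid gradient Schouten soliton on $\R^{p+1}\times F$ with constant $\lambda$, inducing the metric $b_0^2g_F$ on $\{0\}\times F$. In particular, such solitons exist in every dimension $m\geq3$.
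\end{theorem}

We do not obtain shrinking examples in odd dimensions $m\geq11$. Our examples have nonconstant scalar curvature, so they leave Cao's conjecture open.

We recall a related observation of \cite{CMMR}. On a gradient Einstein-type manifold, the three-tensor $D$ of Cao and Chen \cite{CC} measures how far the level sets of $f$ are from being umbilical, and the equations it satisfies involve neither $\rho$ nor $\lambda$. In \cite{CMMR} this is used to make $D$ vanish. Our solitons have $D\not\equiv0$. For our metrics $D$ is described by a single function $\delta$, which obeys the same equation as on a Ricci soliton. What is special to \eqref{eq:sol} is that the potential is determined by the volume of its level sets. As a result only one parameter has to be adjusted, and this can be done by following the sign of $\delta$.

The metrics we use are familiar from other problems. Those of Theorem \ref{th:bundle} have the form introduced by B\'erard-Bergery \cite{BB} and Page and Pope \cite{PP}, and they live on the same manifolds as the K\"ahler--Ricci shrinkers of Feldman, Ilmanen and Knopf \cite{FIK}. Theorem \ref{th:product} rests on the oscillation of Ricci-flat metrics about a cone, discovered by B\"ohm \cite{Boh}. Angenent and Knopf \cite{AK} used it to construct shrinking Ricci solitons in the same dimensions. Theorem \ref{th:exp} is an analogue of the Ricci expanders of Gastel and Kronz \cite{GK}. The shooting arguments are instances of Wa\.zewski's method \cite{Waz}.

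In Section \ref{sec:def} we fix the notation and describe two families of metrics. In Section \ref{sec:red} we reduce \eqref{eq:sol} to a system of ordinary differential equations and derive the equation for $D$. Section \ref{sec:loc} deals with local existence, completeness and asymptotics. The two shooting arguments occupy Sections \ref{sec:bundle} and \ref{sec:cone}. In Section \ref{sec:proofs} we prove the main theorems and draw some consequences.

\section{Definitions and notation}\label{sec:def}

We put $n=m-1=p+q$. Let $(F,g_F)$ be a closed Einstein manifold of dimension $q$. We consider two kinds of vector bundles $M\to F$ of rank $p+1$. In both cases $r$ is the distance from the zero section, $\Sigma$ is the unit sphere bundle, and $g=dr^2+g_r$ on $(0,r_+)\times\Sigma$. The Ricci tensor of $g_r$ has an eigenvalue $K_1$ along the fibres of $\Sigma\to F$ and an eigenvalue $K_2$ on their orthogonal complement (see \cite[Chapter 9]{Besse}).

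\smallskip
\noindent\textbf{(I)} \emph{Products.} Here $M=\R^{p+1}\times F$ and $\ricc_F=\gamma g_F$. We set $\kappa=1$ and
\[
g_r=a(r)^2g_{\mathbb S^p}+b(r)^2g_F,\qquad K_1=\frac{p-1}{a^2},\qquad K_2=\frac{\gamma}{b^2}.
\]

\noindent\textbf{(II)} \emph{Line bundles.} Here $p=1$, $F$ is K\"ahler with K\"ahler form $\omega$ and $\ricc_F=(q+2)g_F$, and $M$ is as in Theorem \ref{th:bundle}. The circle bundle $\Sigma$ has a connection form $\theta$, of period $2\pi$, with $d\theta=\sigma(q+2)\omega$. We set $\kappa=\sigma(q+2)/2$ and $\eta=\theta/\kappa$, so that $d\eta=2\omega$, and
\[
g_r=a(r)^2\eta\otimes\eta+b(r)^2g_F,\qquad K_1=\frac{qa^2}{b^4},\qquad K_2=\frac{q+2}{b^2}-\frac{2a^2}{b^4}.
\]

In both cases $g$ and a function $f=f(r)$ extend smoothly across the zero section provided that $a,b,f$ are smooth at $r=0$, $a$ is odd with $a'(0)=\kappa$, and $b,f$ are even with $b(0)>0$. The metric is complete if $r_+=\infty$. We call it \emph{asymptotically conical} if $r^{-2}g_r$ converges to a metric on $\Sigma$ as $r\to\infty$ and $|\Rm|=O(r^{-2})$.

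We shall constantly use the functions
\begin{equation}\label{eq:not}
x=\frac{a'}a,\qquad y=\frac{b'}b,\qquad H=px+qy,\qquad \delta=x-y,\qquad w=f' .
\end{equation}
Thus $x,y$ are the principal curvatures of the level sets of $r$, and $H$ is the trace of their second fundamental form $A$. Its traceless part $\Phi$ satisfies
\[
|\Phi|^2=\frac{pq}{n}\,\delta^2,\qquad |A|^2=px^2+qy^2=\frac{H^2}n+|\Phi|^2 .
\]
We write $v$ for a fixed positive multiple of $(a^pb^q)^{1/n}$, so that $H=nv'/v$.

The Ricci tensor of $g$ is diagonal with respect to the radial, vertical and horizontal directions, with eigenvalues
\begin{equation}\label{eq:ric}
R_0=-H'-|A|^2,\qquad R_1=K_1-x'-Hx,\qquad R_2=K_2-y'-Hy .
\end{equation}
The corresponding eigenvalues of $\hess(f)$ are $w'$, $wx$ and $wy$.

\section{The tensor $D$ and the reduced system}\label{sec:red}

Consider the system for $(a,b,w)$
\begin{align}
H'&=-|A|^2,\label{eq:H}\\
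y'&=K_2-\Lambda+(w-H)y,\label{eq:y}\\
w'&=\Lambda,\qquad\text{where }\ \Lambda:=2\lambda-\frac{wH}n .\label{eq:w}
\end{align}
A solution is \emph{regular} if it is smooth at $r=0$, with $a,w$ odd, $b$ even, $a'(0)=\kappa$ and $b(0)>0$.

\begin{proposition}\label{pr:red}
A regular solution defines a gradient Schouten soliton with constant $\lambda$ on $\{r<r_+\}$. Moreover $R_0=0$, $R_1=\Lambda-wx$, and
\begin{align}
S&=2n\lambda-2wH=pK_1+qK_2-H^2+|A|^2,\label{eq:S}\\
\delta'&=(w-H)\delta+K_1-K_2 .\label{eq:delta}
\end{align}
\end{proposition}

\begin{proof}
By \eqref{eq:ric}, equations \eqref{eq:H} and \eqref{eq:y} say that $R_0=0$ and $R_2=\Lambda-wy$. Define $E$ by $R_1=\Lambda-wx+E$. Then
\[
S=n\Lambda-wH+pE=2n\lambda-2wH+pE,
\]
and differentiating gives $S'=-2\Lambda H+2w|A|^2+pE'$. On the other hand, as $R_0=0$, the radial component of the contracted Bianchi identity is
\[
S'=-2(pxR_1+qyR_2)=-2\Lambda H+2w|A|^2-2pxE .
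\]
Hence $E'=-2xE$, that is, $a^2E$ is constant. Since $g$ and $f$ are smooth across the zero section, $R_1$, $\Lambda=w'$ and $wx$ are bounded near $r=0$. Thus $a^2E\to0$ as $r\to0$, and $E\equiv0$.

It follows that $S=2n\lambda-2wH$, so that $\Lambda=\lambda+\frac S{2n}$, and that $\ricc+\hess(f)=\Lambda g$. This is \eqref{eq:sol}. The second expression in \eqref{eq:S} is the Gauss equation with $R_0=0$. Finally, \eqref{eq:delta} follows from $R_1-R_2=-w\delta$ and \eqref{eq:ric}.
\end{proof}

Since $\ricc(\nabla f,\cdot)=0$, the formula of \cite[Proposition 8.1]{CMMR} for the norm of $D$ reduces to
\begin{equation}\label{eq:D}
|D|^2=\frac{2w^4}{(m-2)^2}|\Phi|^2=\frac{2pq}{n(m-2)^2}\,w^4\delta^2 .
\end{equation}
So \eqref{eq:delta} governs the behaviour of $D$ across the level sets. As announced, neither $\lambda$ nor $S$ appears in it. The next lemma shows that the volume and the scalar curvature are in turn governed by $\delta$.

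\begin{lemma}\label{le:v}
For a regular solution we have $v(0)=0$ and
\begin{equation}\label{eq:v}
v''=-\frac{|\Phi|^2}{n}\,v,\qquad wv=2\lambda\int_0^rv,\qquad (v^2S)'=2wv^2|\Phi|^2 .
\end{equation}
If $H>0$ on $(0,t)$, then on this interval $H\leq n/r$ and $|\lambda|r\leq|w|\leq2|\lambda|r$. If $\lambda>0$, then $w>0$ and $S>0$ for $r>0$. If $\lambda=0$, then $w\equiv0$ and $g$ is Ricci-flat.
\end{lemma}

\begin{proof}
The first two identities restate \eqref{eq:H} and \eqref{eq:w}. By \eqref{eq:S} we have $v^2S=2n(\lambda v^2-wvv')$, whose derivative is $-2nwvv''$; this is the third identity. If $H>0$, then $v$ is concave and increasing, so that $rv'\leq v$ and $rv/2\leq\int_0^rv\leq rv$. This gives the bounds on $H$ and $w$. The last two assertions follow from \eqref{eq:v} and \eqref{eq:sol}, since $\delta\sim1/r$ near $r=0$.
\end{proof}

\begin{lemma}\label{le:simple}
Assume that we are in case {\rm(II)}, or in case {\rm(I)} with $p\geq2$ and $\gamma>0$. Then $\delta$ and $K_1-K_2$ have no common zero in $(0,r_+)$. In particular, the zeros of $\delta$ are simple.
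\end{lemma}

\begin{proof}
Let $s=\log(a/b)$, so that $s'=\delta$. In both cases $K_1-K_2=c(r)(s-s_0)$ for a constant $s_0$ and a continuous, nowhere vanishing function $c$. By \eqref{eq:delta}, $s-s_0$ solves a linear homogeneous equation of second order. A common zero would force $s\equiv s_0$, whereas $s\to-\infty$ as $r\to0$.
\end{proof}

\section{Local existence, completeness and asymptotics}\label{sec:loc}

The initial value problem at the zero section is singular. For the analogous problem for Einstein metrics see \cite{EW}; here a direct argument is available.

\begin{lemma}\label{le:loc}
For every $\lambda\in\R$ and $b_0>0$ there is a regular solution with $b(0)=b_0$, defined on a maximal interval $[0,r_+)$. It depends continuously on $(\lambda,b_0)$: for $t<r_+$, the solutions with nearby parameters are defined on $[0,t]$, and the functions $a$, $b$, $w$, $y/r$, $\delta-1/r$ vary continuously in $C^1([0,t])$. With $\zeta=H-p/r$ we have
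\begin{equation}\label{eq:init}
\Lambda(0)=\frac{2n\lambda}{n+p},\qquad y'(0)=\frac{K_2(0)-\Lambda(0)}{p+1},\qquad \zeta'(0)=\frac{2q}3\,y'(0).
\end{equation}
\end{lemma}

\begin{proof}
Put $\xi=(\zeta-qy)/p$, so that $x=1/r+\xi$, $a=\kappa r\exp\int_0^r\xi$ and $b=b_0\exp\int_0^ry$. The system becomes
\begin{equation}\label{eq:fuchs}
\begin{aligned}
w'+\frac pn\,\frac wr&=2\lambda-\frac{w\zeta}n,\\
y'+p\,\frac yr-\frac pn\,\frac wr&=K_2-2\lambda+\frac{w\zeta}n+(w-\zeta)y,\\
\zeta'+2\,\frac\zeta r-2q\,\frac yr&=-p\xi^2-qy^2 .
\end{aligned}
\end{equation}
For $U=(w,y,\zeta)$ this reads $U'+r^{-1}\mathsf MU=\Psi[U]$, where $\mathsf M$ is a constant triangular matrix with the positive eigenvalues $p/n$, $p$, $2$. In particular $t^{\mathsf M}$ is bounded for $0<t\leq1$. We solve
\[
U(r)=r\int_0^1t^{\mathsf M}\,\Psi[U](tr)\,dt
\]
in the closed unit ball of the space of bounded odd holomorphic maps on the disc $\{|r|<r_0\}$ which are real on the real axis. On this ball $\Psi[U]$ is even, and $\Psi$ is bounded and Lipschitz, uniformly for $r_0\leq1$ and for $(\lambda,b_0)$ in a compact set. For $r_0$ small the right-hand side is therefore a contraction of the ball, and its fixed point depends continuously on the parameters.

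For $r>0$ the system is nonsingular, so the standard theory gives the maximal solution and its continuous dependence. Evaluating \eqref{eq:fuchs} at $r=0$ yields \eqref{eq:init}.
\end{proof}

\begin{lemma}\label{le:complete}
If $H>0$ on $(0,r_+)$, then $r_+=\infty$, and the soliton is complete.
\end{lemma}

\begin{proof}
Suppose that $r_+<\infty$ and fix $r_1\in(0,r_+)$. By \eqref{eq:H}, on $[r_1,r_+)$ we have $0<H\leq H(r_1)$ and $\int(px^2+qy^2)\leq H(r_1)$. Hence $\log a$, $\log b$ and $K_2$ are bounded there. Now \eqref{eq:w} and \eqref{eq:y} are linear equations with bounded coefficients, first for $w$ and then for $y$. So $w$, $y$ and $x=(H-qy)/p$ are bounded, and the solution extends beyond $r_+$, a contradiction.
\end{proof}

\begin{lemma}\label{le:nonrigid}
If $\lambda\neq0$ and $y'(0)\neq0$, then $S$ is not constant. In particular the soliton is not rigid.
\end{lemma}

\begin{proof}
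If $S$ is constant, then so are $wH$ and $\Lambda$, by \eqref{eq:S}. Hence $w=\Lambda(0)r$ with $\Lambda(0)\neq0$, and $wH=p\Lambda(0)$. Thus $H=p/r$, that is $\zeta\equiv0$, and \eqref{eq:init} gives $y'(0)=0$.
\end{proof}

\begin{lemma}\label{le:AC}
Let $\lambda>0$, $r_+=\infty$ and $H>0$. Suppose that $\int_1^\infty|\delta|<\infty$ and that $|\delta|\leq H$ for large $r$. Then the soliton is asymptotically conical and not rigid.
\end{lemma}

\begin{proof}
By \eqref{eq:v}, for large $r$ we have
\[
0\geq(\log v')'=-\frac{|\Phi|^2}{H}\geq-\frac{pq}n|\delta| .
\]
So $v'$ has a positive limit. Since $\log(a/b)$ converges too, $a/r$ and $b/r$ have positive limits. In particular $K_1-K_2=O(r^{-2})$.

By Lemma \ref{le:v}, $\delta$ is bounded for large $r$, and $\lambda r/2\leq w-H\leq2\lambda r$ there. Integrating \eqref{eq:delta} from infinity we get
\[
\delta(r)=-\int_r^\infty(K_1-K_2)(t)\,\exp\Big(-\int_r^t(w-H)\Big)\,dt=O(r^{-3}),
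\]
and then $\delta'=O(r^{-2})$. Together with $H\leq n/r$ and \eqref{eq:H}, this shows that $x,y=O(r^{-1})$ and $x',y'=O(r^{-2})$. The Gauss, Codazzi and Riccati equations now give $|\Rm|=O(r^{-2})$. Since $S$ is positive for $r>0$ and tends to zero, it is not constant.
\end{proof}

\section{Shrinking solitons on line bundles}\label{sec:bundle}

In this section we work in case (II), so that $p=1$, $n=q+1$ and
\begin{equation}\label{eq:K12}
K_1-K_2=\frac{(q+2)(a^2-b^2)}{b^4}.
\end{equation}
We fix $b_0=1$ and use $\lambda$ as the shooting parameter. By \eqref{eq:init}, $y'(0)>0$ exactly when
\[
\lambda<\lambda_*:=\frac{(q+2)^2}{2(q+1)} .
\]
For $\lambda\in[0,\lambda_*)$ the inequalities
\begin{equation}\label{eq:region}
y>0,\qquad\delta>0,\qquad a<b
\end{equation}
therefore hold for small $r>0$. Let $(0,T)$, with $T=T(\lambda)$, be the maximal interval on which they hold. On it we have $H=ny+\delta>0$. By Lemma \ref{le:complete}, either $T=\infty$ or $T<r_+$. Our aim is the following.

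\begin{proposition}\label{pr:shoot}
There exists $\lambda\in(0,\lambda_*)$ with $T(\lambda)=\infty$.
\end{proposition}

We separate the other values of the parameter according to whether or not $D$ vanishes on the level set $\{r=T\}$:
\[
\mathcal A=\{\lambda\in[0,\lambda_*):T<\infty,\ \delta(T)>0\},\qquad
\mathcal B=\{\lambda\in[0,\lambda_*):T<\infty,\ \delta(T)=0\}.
\]

\begin{lemma}\label{le:open}
The sets $\mathcal A$ and $\mathcal B$ are open in $[0,\lambda_*)$.
\end{lemma}

\begin{proof}
Let $\lambda\in\mathcal B$. By Lemma \ref{le:simple} and \eqref{eq:K12} we have $a(T)<b(T)$, and \eqref{eq:delta} gives $\delta'(T)<0$. We claim that $y(T)>0$. Otherwise $x=y=0$ at $T$, so that
\[
ny'(T)+\delta'(T)=H'(T)=0
\]
by \eqref{eq:H}. Then $y'(T)>0$, which is impossible because $y>0$ on $(0,T)$.

Hence there is $t>T$ such that $y/r>0$ and $a<b$ on $[0,t]$, while $\delta(t)<0$. By Lemma \ref{le:loc} these conditions persist for nearby parameters, which therefore belong to $\mathcal B$.

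Now let $\lambda\in\mathcal A$. Then $a(T)=b(T)$ or $y(T)=0$. In the first case $a>b$ immediately after $T$, because $\delta(T)>0$. In the second case $y'(T)\leq0$, and we claim that $y'(T)<0$. Suppose that $y=y'=0$ at $T$. At this point $H=x=\delta>0$, and $x'=-x^2$ by \eqref{eq:H}. Proposition \ref{pr:red} and \eqref{eq:ric} then give $\Lambda-wx=R_1=K_1$. Consequently, at $T$,
\[
\Lambda'=-\frac{\Lambda H-w|A|^2}n=-\frac{xK_1}n=-\frac qn\,\frac{xa^2}{b^4},\qquad K_2'=-\frac{4xa^2}{b^4}.
\]
Differentiating \eqref{eq:y} we obtain
\[
y''(T)=K_2'-\Lambda'=\Big(\frac q{q+1}-4\Big)\frac{xa^2}{b^4}<0 .
\]
So $y<0$ just before $T$, a contradiction. This proves the claim.

In either case there is $t>T$ such that
\begin{equation}\label{eq:Acond}
\delta>0\ \text{ on }(0,t],\qquad\text{and}\qquad y(t)<0\ \text{ or }\ a(t)>b(t).
\end{equation}
By Lemma \ref{le:loc} this condition persists for nearby parameters, and it implies that they belong to $\mathcal A$.
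\end{proof}

\begin{lemma}\label{le:A}
Every $\lambda<\lambda_*$ sufficiently close to $\lambda_*$ belongs to $\mathcal A$.
\end{lemma}

\begin{proof}
Consider the solution with $\lambda=\lambda_*$. By \eqref{eq:init} and oddness, $y$, $\zeta$ and $\xi$ are $O(r^3)$. The first equation in \eqref{eq:fuchs} then gives $w=(q+2)r+O(r^5)$, so that $\Lambda=q+2+O(r^4)$. Moreover $a=\kappa r+O(r^5)$ and $b=1+O(r^4)$, whence $K_2=q+2-2\kappa^2r^2+O(r^4)$. Equation \eqref{eq:y} becomes $y'+y/r=-2\kappa^2r^2+O(r^4)$, and so
\[
y=-\frac{\kappa^2}2r^3+O(r^5).
\]
Thus \eqref{eq:Acond} holds for some small $t>0$. It continues to hold for $\lambda$ close to $\lambda_*$.
\end{proof}

The assumption $\sigma<1$ enters only in the next step.

\begin{lemma}\label{le:B}
$0\in\mathcal B$.
\end{lemma}

\begin{proof}
For $\lambda=0$ the metric is Ricci-flat. The equation $R_0=R_1$ reads $(b'/a)'=-a/b^3$, so $(b'/a)^2-b^{-2}$ is constant. By \eqref{eq:init}, as $r\to0$ we have $b'/a\to(q+2)/(2\kappa)=1/\sigma$. Therefore
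\begin{equation}\label{eq:first}
\frac{b'}a=\sqrt{\frac1{b^2}+C^2},\qquad C:=\sqrt{\sigma^{-2}-1}>0 .
\end{equation}
In particular $y>0$ on $(0,r_+)$.

Suppose that $T=\infty$. Then $a/b$ is increasing, so $y\geq Ca/b$ is bounded below by a positive constant on $[1,\infty)$. This contradicts $ny<H\leq n/r$.

Suppose that $0\in\mathcal A$. Then at $r=T$ we have $a=b$ and $x>y$, and \eqref{eq:first} gives $y>1/b$. Since $S=0$, at this point \eqref{eq:S} yields
\[
\frac{q(q+1)}{b^2}=K_1+qK_2=H^2-|A|^2=2qxy+q(q-1)y^2>\frac{q(q+1)}{b^2},
\]
which is absurd. Hence $0\in\mathcal B$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:shoot}]
The sets $\mathcal A$ and $\mathcal B$ are disjoint, open and nonempty, so they do not cover the connected set $[0,\lambda_*)$. Any $\lambda$ outside their union is positive and has $T(\lambda)=\infty$.
\end{proof}

\section{Shrinking solitons near a Ricci-flat cone}\label{sec:cone}

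In this section we work in case (I), with $p,q\geq2$, $n=p+q\leq8$ and $\gamma=q-1$. Put $a_*^2=\frac{p-1}{n-1}$ and $b_*^2=\frac{q-1}{n-1}$. We fix the multiplicative constant in $v$, and define $\tau$, by
\[
a=a_*\,v\,e^{q\tau/n},\qquad b=b_*\,v\,e^{-p\tau/n}.
\]
Then $\tau'=\delta$, and $\tau=0$, $v=r$ describes a Ricci-flat cone. We have
\[
v^2(K_1-K_2)=G(\tau):=(n-1)\big(e^{-2q\tau/n}-e^{2p\tau/n}\big).
\]
To measure the distance from the cone we use
\[
P:=v^2|\Phi|^2+(n-1)\big(pe^{-2q\tau/n}+qe^{2p\tau/n}-n\big).
\]
The second summand is a strictly convex, proper, nonnegative function of $\tau$, which vanishes only at $\tau=0$. From \eqref{eq:S} and \eqref{eq:v} we obtain
\begin{equation}\label{eq:P}
P=n(n-1)\big((v')^2-1\big)+v^2S,\qquad P'=2v^2|\Phi|^2\Big(w-(n-1)\frac{v'}v\Big).
\end{equation}
The first lemma is due to B\"ohm \cite{Boh}; we include its short proof.

\begin{lemma}\label{le:bohm}
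For $\lambda=0$ and $b_0=1$ we have $r_+=\infty$ and $v'\geq1$. Moreover $P\to0$ as $r\to\infty$, and $\delta$ has infinitely many zeros.
\end{lemma}

\begin{proof}
Here $w=S=0$, so \eqref{eq:P} gives $v'=\big(1+\frac P{n(n-1)}\big)^{1/2}\geq1$. Thus $r_+=\infty$ by Lemma \ref{le:complete}. The variable $t=\int_1^rdr/v$ tends to infinity with $r$, because $v$ is concave. Denoting derivatives in $t$ by a dot, \eqref{eq:delta} becomes
\[
\ddot\tau+(n-1)v'\dot\tau=G(\tau).
\]
This equation is autonomous, since $P$ and $v'$ are smooth functions of $(\tau,\dot\tau)$.

The function $P$ is proper, and $\dot P=-2(n-1)\frac{pq}nv'\dot\tau^2$. By LaSalle's invariance principle $(\tau,\dot\tau)$ tends to the only equilibrium $(0,0)$. The linearization there is
\[
\ddot\tau+(n-1)\dot\tau+2(n-1)\tau=0,
\]
whose characteristic roots are not real because $n<9$. So the equilibrium is a focus, and $\dot\tau=v\delta$ vanishes infinitely many times.
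\end{proof}

From now on $\lambda=1$, and the shooting parameter is $b_0=\varepsilon$.

\begin{lemma}\label{le:conv}
Fix $L>0$. For small $\varepsilon$ the solution is defined on $[0,L]$ and has $H>0$ on $(0,L]$. As $\varepsilon\to0$,
\[
(\tau,\delta,v,v')(L)\longrightarrow(0,0,L,1),
\]
and the number of zeros of $\delta$ in $(0,L)$ tends to infinity.
\end{lemma}

\begin{proof}
The rescaled functions $a(\varepsilon r)/\varepsilon$, $b(\varepsilon r)/\varepsilon$, $\varepsilon w(\varepsilon r)$ form the regular solution with $\lambda=\varepsilon^2$ and $b_0=1$. By Lemma \ref{le:loc} it converges on compact intervals to the solution of Lemma \ref{le:bohm}. The zeros of $\delta$ for the limit are simple, so they persist. This proves the assertion on the number of zeros.

Let $0<\nu<e^{-2L^2}$. The quantities $P$, $v'$ and $v^2S$ are scale invariant. So there is $J>0$ such that, for all small $\varepsilon$, we have $v'>0$ on $(0,J\varepsilon]$, and
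\[
P<\nu,\qquad v^2S<\nu\qquad\text{at }r=J\varepsilon .
\]
As long as $r\in[J\varepsilon,L]$ and $v'$ remains positive, we have $0<w\leq2r$ by Lemma \ref{le:v}. Since $v^2|\Phi|^2\leq P$, equations \eqref{eq:P} and \eqref{eq:v} give $P'\leq4rP$ and $(v^2S)'\leq4rP$. Therefore
\[
0\leq P\leq\nu e^{2r^2},\qquad0\leq v^2S\leq\nu e^{2r^2},\qquad\big|(v')^2-1\big|\leq\frac{\nu e^{2L^2}}{n(n-1)}<\frac12 .
\]
In particular $v'$ cannot reach zero, and by Lemma \ref{le:complete} the solution is defined on $[0,L]$. Now $v(J\varepsilon)\to0$ as $\varepsilon\to0$, and $\nu$ is arbitrarily small. Hence $v'(L)\to1$, $v(L)\to L$ and $P(L)\to0$. The last limit implies that $\tau(L)\to0$ and $\delta(L)\to0$.
\end{proof}

\begin{proposition}\label{pr:count}
There is a sequence $\varepsilon_j\to0$ for which $r_+=\infty$, $H>0$, and $|\delta|<r^{-2}\leq H$ for large $r$.
\end{proposition}

\begin{proof}
Let $C_0=\max_{|\tau|\leq1}|G(\tau)|$, and fix $L\geq2$ with $L-n/L>4C_0$. By Lemma \ref{le:conv} there is $\varepsilon_0>0$ such that, for $\varepsilon<\varepsilon_0$, we have $H>0$ on $(0,L]$ and, at $r=L$,
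\[
|\tau|<\tfrac12,\qquad|\delta|<L^{-2},\qquad\tfrac34<v'<2,\qquad\tfrac12L<v<2L .
\]
Let $[L,T)$, with $T=T(\varepsilon)\leq r_+$, be the maximal interval on which $|\delta|<r^{-2}$. On it $|\tau|\leq\frac12+\frac1L\leq1$, and $v\leq2r$ by concavity. Since $pq/n^2\leq\frac14$, equation \eqref{eq:v} gives $v''\geq-\frac12r^{-3}$. Hence
\[
v'\geq\frac34-\frac1{4L^2}\geq\frac12,\qquad v\geq\frac r2,\qquad H\geq\frac n{4r}\qquad\text{on }[L,T).
\]
By Lemma \ref{le:complete}, either $T=\infty$, in which case the solution has the required properties, or $T<r_+$ and $T^2|\delta(T)|=1$.

Consider the second case. By \eqref{eq:delta},
\[
(r^2\delta)'=\Big(w-H+\frac2r\Big)r^2\delta+\frac{r^2}{v^2}G(\tau).
\]
At $r=T$ the last term is at most $4C_0$ in absolute value, while $w-H\geq T-n/T>4C_0$. So $r^2|\delta|$ crosses the value $1$ transversally, and $T$ is finite and continuous near such a value of $\varepsilon$.

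Let $N(\varepsilon)$ be the number of zeros of $\delta$ in $(0,T(\varepsilon))$. These zeros are simple by Lemma \ref{le:simple}. They stay away from $r=0$, locally uniformly in $\varepsilon$, by Lemma \ref{le:loc}. Also $\delta(T)\neq0$. Thus $N$ is finite and locally constant on the set where $T<\infty$.

If $T$ were finite on a whole interval $(0,\varepsilon_1)$, then $N$ would be constant there. This is impossible, since $N(\varepsilon)\to\infty$ as $\varepsilon\to0$ by Lemma \ref{le:conv}. Hence $T(\varepsilon)=\infty$ for arbitrarily small values of $\varepsilon$.
\end{proof}

\section{Proof of the main theorems and some geometric consequences}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{th:bundle} and Corollary \ref{cor:even}]
Take the value of $\lambda$ given by Proposition \ref{pr:shoot}. By Proposition \ref{pr:red} we obtain a complete shrinking Schouten soliton on $M$, and \eqref{eq:region} holds on $(0,\infty)$. Thus $0<\delta<H$. Moreover $\delta$ is integrable at infinity, being the derivative of the increasing negative function $\log(a/b)$. By Lemma \ref{le:AC} the soliton is asymptotically conical and not rigid.

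We have $S>0$ for $r>0$ by Lemma \ref{le:v}. On the zero section, \eqref{eq:S} and \eqref{eq:init} give
\begin{equation}\label{eq:S0}
S=2n\lambda-2p\Lambda(0)=\frac{2nq\lambda}{n+p}>0 .
\end{equation}
For the corollary take $M=\mathcal O(-1)\to\mathbb{CP}^\ell$ with $\ell\geq1$. This is the blow-up of $\mathbb C^{\ell+1}$ at a point, and $\sigma=\frac1{\ell+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:product}]
By Proposition \ref{pr:red} and Lemma \ref{le:AC}, the solutions of Proposition \ref{pr:count} define complete, asymptotically conical, non-rigid shrinking solitons $g_j$. Their scalar curvature is positive by Lemma \ref{le:v} and \eqref{eq:S0}, and is at most $2n$ by \eqref{eq:S}.

The zero section is the fixed point set of the isometric action of $O(p+1)$. So it is totally geodesic, and it carries the metric $\varepsilon_j^2g_F$. The homothety invariant $\sup|\Rm|/\sup S$ is therefore finite for each $g_j$ and tends to infinity with $j$. Along a subsequence its values are all distinct.
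\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exp}]
Take the regular solution of case (I) with the given $\lambda<0$ and $b_0$. If $H$ vanished at some point, then at that point \eqref{eq:S} would give
\[
0>2n\lambda=pK_1+qK_2+|A|^2\geq0 .
\]
So $H>0$, and the soliton is complete by Lemma \ref{le:complete}. By \eqref{eq:init} we have $\Lambda(0)<0\leq K_2(0)$, whence $y'(0)>0$. By Lemma \ref{le:nonrigid} the soliton is not rigid. Choosing $p=1$ and $F$ a flat torus of dimension $m-2$ gives examples for all $m\geq3$.
\end{proof}

We end with two remarks on the hypotheses of the known rigidity theorems.

\begin{rem}
In all our examples $f$ is proper, by Lemma \ref{le:v}, and $D\neq0$ for small $r>0$, by \eqref{eq:D}. Since $\ricc(\nabla f,\cdot)=0$, the divergence term in \cite[Lemma 7.1]{CMMR} vanishes. That identity then says that the Bach tensor $B$ satisfies
\[
B(\nabla f,\nabla f)=-\tfrac12|D|^2 .
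\]
So the examples are not Bach-flat, in agreement with \cite{Bor1}. They show that the hypothesis on the Bach tensor in that paper cannot be dropped, even for expanding solitons in dimension three.
\end{rem}

\begin{rem}
The solitons of Theorem \ref{th:bundle} and Theorem \ref{th:product} share several features with shrinking Ricci solitons of constant scalar curvature. The potential is isoparametric, $\nabla f$ lies in the kernel of the Ricci tensor, and the scalar curvature is positive and bounded. In addition, the minimum set of $f$ is totally geodesic, being the fixed point set of a group of isometries. Hence the theorems of \cite{CZ}, \cite{Hor} and \cite{LLOQWZ} do not extend to Schouten solitons of nonconstant scalar curvature.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AK} S.~B. Angenent and D. Knopf, \emph{Ricci solitons, conical singularities, and nonuniqueness}, Geom. Funct. Anal. \textbf{32} (2022), 411--489.

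\bibitem{BB} L. B\'erard-Bergery, \emph{Sur de nouvelles vari\'et\'es riemanniennes d'Einstein}, Publ. Inst. \'Elie Cartan \textbf{6} (1982), 1--60.

\bibitem{Besse} A.~L. Besse, \emph{Einstein manifolds}, Springer, Berlin, 1987.

\bibitem{Boh} C. B\"ohm, \emph{Inhomogeneous Einstein metrics on low-dimensional spheres and other low-dimensional spaces}, Invent. Math. \textbf{134} (1998), 145--176.

\bibitem{Bor1} V. Borges, \emph{Rigidity of Bach-flat gradient Schouten solitons}, arXiv:2103.12796.

\bibitem{Bor2} V. Borges, \emph{On complete gradient Schouten solitons}, Nonlinear Anal. \textbf{221} (2022), 112883.

\bibitem{CC} H.-D. Cao and Q. Chen, \emph{On Bach-flat gradient shrinking Ricci solitons}, Duke Math. J. \textbf{162} (2013), 1149--1169.

\bibitem{CMMR} G. Catino, P. Mastrolia, D.~D. Monticelli and M. Rigoli, \emph{On the geometry of gradient Einstein-type manifolds}, Pacific J. Math. \textbf{286} (2017), 39--67. Statements are numbered as in the arXiv version of February 2014.

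\bibitem{CM} G. Catino and L. Mazzieri, \emph{Gradient Einstein solitons}, Nonlinear Anal. \textbf{132} (2016), 66--94.

\bibitem{CZ} X. Cheng and D. Zhou, \emph{Rigidity of four-dimensional gradient shrinking Ricci solitons}, J. Reine Angew. Math. \textbf{802} (2023), 255--274.

\bibitem{EW} J.-H. Eschenburg and M.~Y. Wang, \emph{The initial value problem for cohomogeneity one Einstein metrics}, J. Geom. Anal. \textbf{10} (2000), 109--137.

\bibitem{FIK} M. Feldman, T. Ilmanen and D. Knopf, \emph{Rotationally symmetric shrinking and expanding gradient K\"ahler--Ricci solitons}, J. Differential Geom. \textbf{65} (2003), 169--209.

\bibitem{GK} A. Gastel and M. Kronz, \emph{A family of expanding Ricci solitons}, in: Variational problems in Riemannian geometry, Birkh\"auser, Basel, 2004, 81--93.

\bibitem{Hor} M.~A.~R. de Moura Hor\'acio, \emph{Rigidity of shrinking Ricci solitons with low-dimensional focal sets}, arXiv:2611.02740.

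\bibitem{LLOQWZ} F. Li, W. Li, J. Ou, Y. Qu, G. Wu and D. Zhou, \emph{Rigidity of constant-scalar-curvature Ricci shrinkers with totally geodesic focal set}, arXiv:2610.37151.

\bibitem{PP} D.~N. Page and C.~N. Pope, \emph{Inhomogeneous Einstein metrics on complex line bundles}, Classical Quantum Gravity \textbf{4} (1987), 213--225.

\bibitem{PW} P. Petersen and W. Wylie, \emph{Rigidity of gradient Ricci solitons}, Pacific J. Math. \textbf{241} (2009), 329--345.

\bibitem{Waz} T. Wa\.zewski, \emph{Sur un principe topologique de l'examen de l'allure asymptotique des int\'egrales des \'equations diff\'erentielles ordinaires}, Ann. Soc. Polon. Math. \textbf{20} (1947), 279--313.

\end{thebibliography}

\end{document}
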